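\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\T{\mathbf{T}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\Cb{\overline{\mathcal{C}}}
\def\Pb{\overline{\mathcal{P}}}
\def\Arg{\operatorname{Arg}}
\def\area{\operatorname{area}}
\def\Im{\operatorname{Im}}

\title{On untwisting the coamoeba of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forsg{\aa}rd showed that the closed coamoeba of a curve in $(\CC^\times)^2$ retracts onto the dimer model of its shell precisely when its complement has the maximal number of components. We remove the maximality assumption and lift the dimer model to the curve. Every closed coamoeba with a simple shell contains a consistent dimer model, and retracts onto this model with some faces filled in. Every nondegenerate curve is homeomorphic to the untwisted surface of such a model, in such a way that the argument map becomes, up to homotopy in the coamoeba, the projection onto the graph. This establishes the picture of Feng, He, Kennaway, and Vafa at the level of homotopy, for all Newton polygons and all nondegenerate coefficients.
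\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bivariate Laurent polynomial whose Newton polygon $\N$ is two-dimensional. Let $V\subset(\CC^\times)^2$ be its zero set, and let $\C=\Arg(V)\subset\T^2$ be its coamoeba. Feng, He, Kennaway, and Vafa \cite{FHKV08} proposed that these objects are tied together by a dimer model $G\subset \T^2$. The coamoeba should be a thickening of $G$. The curve should be the surface $\Sigma_G$ obtained by \emph{untwisting} $G$, that is, by gluing an annulus to $G$ along each zigzag path. The argument map should be the projection $\pi_G\colon\Sigma_G\to G$.

For special polygons, this picture was studied by Ueda--Yamazaki and Futaki--Ueda \cite{FU10,UY11,UY13}. The general result to date is due to Forsg{\aa}rd. Let $\nu(f)$ be the number of components of $\T^2\setminus\Cb$, which is at most $2\area(\N)$ by \cite{FJ14}. The main theorem of \cite{For19} says that the dimer model produced from the shell $\H$ by the index graph algorithm and Yang--Baxter modifications is a deformation retract of $\Cb$ if and only if $\nu(f)=2\area(\N)$. Equality holds for generic polynomials supported on circuits \cite{FJ15}, but it can fail by an arbitrary amount, see Example~\ref{ex:covered}. In that case the theorem supplies no dimer model inside $\Cb$. In neither case does it relate $G$ to the curve.

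Later work has either searched for line arrangements which define a dimer model directly \cite{Hol22}, or has started from a dimer model and constructed a Lagrangian surface or a sheaf over it \cite{KW24,STWZ19}. Here we start from a given algebraic curve.

Choose one point in each component of $\T^2\setminus\Cb$. Denote the set of these points by $\Theta$, and put
\[
X=\T^2\setminus\Theta .
\]
As the components are convex, $\Cb$ is a strong deformation retract of $X$. A face of a graph $G\subset X$ is called \emph{covered} if it contains no point of $\Theta$.

\begin{theorem}\label{thm:retract}
For every $f$ there is a consistent dimer model $G\subset X$, with characteristic polygon $\N$, whose zigzag paths are homotopic in $X$ to the lines of $\H$. It has $2\area(\N)$ faces, all convex, and each contains at most one point of $\Theta$.

If $\H$ is simple, then $G$ can be constructed from $\H$ alone, it is contained in $\Cb$, and the union of $G$ and its $2\area(\N)-\nu(f)$ covered faces is a strong deformation retract of $\Cb$.
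\end{theorem}

If $f$ is nondegenerate, then $V$ is the interior of a compact surface $\widehat V$ to which $\Arg$ extends, see \S\ref{sec:shell}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be nondegenerate. Then $G$ in Theorem~\ref{thm:retract} can be chosen so that there is a homeomorphism $\psi\colon\Sigma_G\to\widehat V$ for which
\[
\Arg\circ\,\psi\simeq\pi_G\quad\text{as maps }\ \Sigma_G\to X .
\]
If $\H$ is simple, then $G\subset\Cb$ and the homotopy can be taken in $\Cb$.
\end{theorem}

That $\Sigma_G$ and $\widehat V$ are abstractly homeomorphic follows from Pick's formula \cite{FHKV08,GK13}. The point of Theorem~\ref{thm:main} is the homotopy, which does not pass over any hole of the coamoeba. It shows that the defect $2\area(\N)-\nu(f)$ counts cycles on the curve which are filled in by the argument map.

\begin{corollary}\label{cor:discs}
Let $f$ be nondegenerate. Attach a disc to $\widehat V$ along $\psi(\partial F)$ for each covered face $F$ of $G$. Then $\Arg$ extends to a homotopy equivalence from the resulting space to $\Cb$. In particular, the following are equivalent:
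\begin{enumerate}[$a)$]
\item $\nu(f)=2\area(\N)$;
\item $G$ is a deformation retract of $X$ (of\/ $\Cb$, if $\H$ is simple);
\item $\Arg\colon V\to\Cb$ is a homotopy equivalence.
\end{enumerate}
\end{corollary}

The equivalence of $a)$ and $b)$ is Forsg{\aa}rd's criterion, for our model $G$. Neither simplicity nor nondegeneracy can be omitted where it is used above. For $f=(1+z_1)(1+z_2)$ the coamoeba is a union of two circles, which contains no dimer model with two faces, and $V$ is not a surface.

Theorem~\ref{thm:retract} is elementary, and is proved in \S\ref{sec:dimer}. For Theorem~\ref{thm:main} we embed a subgroup of $\pi_1(V)$ in a skew field, and push the tautological rank one local system forward along a logarithmic projection of $V$. In \S\ref{sec:connection} we correct the result so that it extends over the branch points. This is a version of the non-abelianization of Gaiotto, Moore, and Neitzke \cite{GMN13}; see \cite{Kuw24} for Novikov coefficients and \cite{GKo21} for non-commutative ones. In \S\ref{sec:curve} the corrected local system yields a surface $\Sigma$, and leading terms of power series yield a map $\Sigma\to\widehat V$ of degree one. A count of Euler characteristics then forces $\Sigma=\Sigma_G$.

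\section{The curve, the coamoeba, and the shell}\label{sec:shell}

We write $\T=\RR/2\pi\ZZ$, and use the same symbol for a subset of $\T^2$ and its preimage in $\RR^2$. Let $\Gamma_1,\dots,\Gamma_m$ be the sides of $\N$, viewed as vectors and ordered counterclockwise. Write $\Gamma_k=n_ke_k$ with $e_k$ primitive, and let $\gamma_k$ be the primitive outward normal. The truncation of $f$ to $\Gamma_k$ is a monomial times a polynomial of degree $n_k$ in $z^{e_k}$. Each root $\rho$ of this polynomial, counted with multiplicity, defines a line
\[
\{\theta\in\T^2 : \langle e_k,\theta\rangle=\arg\rho\},
\]
which we orient by $\gamma_k$. These lines form the \emph{shell} $\H$, and the components of its complement are its \emph{cells}. The shell is \emph{simple} if its lines are distinct as sets and no three of them meet. Polynomials with simple shell are dense among those with Newton polygon $\N$, see \cite[\S2]{For19}.

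We use two results of Johansson \cite{Joh13}, see also \cite{NS13,For19}. First, $\Cb=\C\cup\H$. Second, there is an \emph{index} $\iota$, an integer valued function on the cells in $\T^2$, which increases by one when a line is crossed from its right to its left, and which vanishes on every cell not contained in $\Cb$.

The next lemma is known, cf.\ \cite[Lemma 2.3]{FJ14}. We include a proof since we need it also for shells which are not simple.

\begin{lemma}\label{lem:convex}
The intersection of $\RR^2\setminus\Cb$ with a cell is convex. A point outside $\Cb$ remains so under small perturbations of $f$ which preserve $\N$.
\end{lemma}

\begin{proof}
Let $I$ be a compact subset of a cell. The zeros with argument in $I$, of $f$ and of all nearby polynomials, lie in a fixed compact subset of $(\CC^\times)^2$. Indeed, along a sequence of zeros tending to infinity the monomials of some side dominate, so that the arguments accumulate on $\H$. This gives the second claim.

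Let $\theta$ and $\theta+u$ lie in one cell and outside $\Cb$. For $x\in\RR^2$, the function $\zeta\mapsto f(\exp(x+i\theta+\zeta u))$ has no zeros on the boundary of the strip $0\le\Im\zeta\le1$, and its zeros in the strip are bounded locally uniformly in $x$. Their number is therefore independent of $x$. It is zero when $x$ is far from $\RR u$. Hence the segment from $\theta$ to $\theta+u$ misses $\Cb$.
\end{proof}

We call $f$ \emph{nondegenerate} if $df$ has no zeros on $V$ and, for each side, the roots $\rho$ are simple. Such polynomials form a connected, open, and dense set. For them $V$ is connected, and $\chi(V)=-2\area(\N)$ \cite{Kho78}. The curve has one puncture for each pair $(k,\rho)$, with a local parameter $t$ in which
\begin{equation}\label{eq:end}
\log z=-\gamma_k\log t+h(t),\qquad \exp\langle e_k,h(0)\rangle=\rho,
\end{equation}
where $h$ is holomorphic. Adding at each puncture the circle of values of $\arg t$, we obtain $\widehat V$. The argument map extends to a surjection $\widehat V\to\Cb$ which takes each boundary circle homeomorphically onto its line. Over a path of nondegenerate polynomials the surfaces $\widehat V$ form a trivial bundle, on which $\Arg$ is continuous.

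A \emph{dimer model} is a bipartite graph in $\T^2$ whose faces are discs. Its \emph{zigzag paths} turn maximally left at white vertices and maximally right at black ones. It is \emph{consistent} if, in the universal cover, no zigzag path is closed, none intersects itself, and no two pass through two of their intersections in the same order \cite[Definition 3.5]{IU11}. Here intersections are shared edges, once bivalent vertices have been contracted. The homology classes of the zigzag paths of a consistent model are the primitive outward normals of its characteristic polygon, counted with the lattice lengths of the sides \cite{Gul08,GK13}.

Gluing an annulus to $G$ along each zigzag path gives a compact oriented surface $\Sigma_G$, called the conjugate surface in \cite{GK13}. Collapsing the annuli gives the retraction $\pi_G$.

\section{A dimer model constructed from the shell}\label{sec:dimer}

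Assume that $\H$ is simple. Choose positively oriented linear coordinates $(s,y)$ on $\RR^2$ such that $s$ is injective on $\ZZ^2$ and on the set of vertices of $\H\subset\RR^2$. This excludes countably many directions. We think of $s$ as horizontal and of $y$ as vertical.

Call a line of $\H$ \emph{forward} if $s$ increases along it, and \emph{backward} otherwise. List the heights of the forward lines and of the backward lines as continuous functions
\[
\dots\le a_j(s)\le a_{j+1}(s)\le\cdots,\qquad \dots\le b_j(s)\le b_{j+1}(s)\le\cdots,
\]
indexed by $j\in\ZZ$. We choose the numbering so that $\iota=j-k$ where $a_j<y<a_{j+1}$ and $b_k<y<b_{k+1}$. The cells of index zero then make up the sets
\begin{equation}\label{eq:gap}
\max(a_j,b_j)<y<\min(a_{j+1},b_{j+1}),\qquad j\in\ZZ .
\end{equation}
Let $I_j(s)$ be the closed vertical segment between $a_j(s)$ and $b_j(s)$. It misses all the sets \eqref{eq:gap}, so $I_j(s)\subset\Cb$. Since $\iota$ is periodic, a deck translation shifts both numberings by the same amount.

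By a \emph{crossing of level} $j$ we mean a vertex of $\H$ at which $a_j=a_{j+1}$ or $b_j=b_{j+1}$. Thus, a vertex where a forward line meets a backward line is not a crossing.

\begin{lemma}\label{lem:count}
There are $2\area(\N)$ crossings in $\T^2$. Either the forward lines or the backward lines have crossings of every level, and at each level these are unbounded in both directions.
\end{lemma}

\begin{proof}
The sides with forward lines are consecutive, say $\Gamma_1,\dots,\Gamma_p$, and their directions lie in an open half-plane. Hence there are $\sum_{k<l\le p}\det(\Gamma_k,\Gamma_l)$ forward crossings. This is twice the area between the chain $\Gamma_1,\dots,\Gamma_p$ and its chord. The backward crossings account for the rest of $\N$.

As $m\ge3$, we may assume that $p\ge2$. A forward line of maximal slope meets other forward lines infinitely often in both directions, and moves up one position each time. So every level occurs. The deck translations which preserve the numbering form the kernel of a homomorphism $\ZZ^2\to\ZZ$, and a nonzero element of this kernel changes $s$.
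\end{proof}

Draw the \emph{wires} $y=g_j(s)$, where $g_j=(a_j+b_j)/2$. They are disjoint, since no two crossings have the same $s$-coordinate. For each crossing of level $j$, draw a vertical \emph{bridge} from $g_j$ to $g_{j+1}$ at the $s$-coordinate of the crossing. If the crossing is forward, color the lower end of the bridge white and the upper end black. If it is backward, do the opposite. Between two adjacent vertices of the same color, insert a bivalent vertex of the other color. The resulting graph is periodic, and we denote its image in $\T^2$ by $G_s$. Combinatorially, this is the graph which Fock and Marshakov \cite{FM16} attach to a double word in an affine Weyl group.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Assume first that $\H$ is simple, and let $G=G_s$. At a crossing of level $j$ the segments $I_j$ and $I_{j+1}$ meet, so their union contains the bridge. Hence $G\subset\Cb$.

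For a forward line $L$, let $Z_L$ be the path which follows the wire $g_j$ to the right as long as $L=a_j$, and takes the bridge at each crossing on $L$. For a backward line define $Z_L$ in the same way, using $b_j$ and moving to the left. By the choice of colors, a zigzag path moving to the right takes every forward bridge which it meets and no backward bridge, and conversely for a path moving to the left. So the paths $Z_L$ are exactly the zigzag paths. Vertical projection deforms $Z_L$ to $L$ within the segments $I_j(s)$, hence within $\Cb$.

Each $Z_L$ is a simple path, monotone in $s$. Two forward paths share at most one edge, namely the bridge at the crossing of their lines, and the same holds for two backward paths. A forward and a backward path visit their common edges in opposite orders. Thus $G$ is consistent, with characteristic polygon $\N$.

A face is the region between $g_j$, $g_{j+1}$, and two consecutive bridges of level $j$. By Lemma~\ref{lem:count} the faces are bounded, and there are $2\area(\N)$ of them in $\T^2$. Between two consecutive crossings of level $j$, the set of lines in positions $\le j$ does not change. On that interval, $a_j$ and $b_j$ are therefore convex, while $a_{j+1}$ and $b_{j+1}$ are concave. It follows that the face is convex. It also follows that the part of \eqref{eq:gap} over the interval, which lies in the face, is convex. So each face contains at most one cell of index zero and, by Lemma~\ref{lem:convex}, at most one component of $\T^2\setminus\Cb$. Radial projection from the points of $\Theta$ retracts $\Cb$ onto the union of $G$ and the covered faces.

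For general $f$, take a nearby $f'$ with simple shell $\H'$, and let $G$ be the model of $\H'$. By Lemma~\ref{lem:convex}, the points of $\Theta$ lie outside the closed coamoeba of $f'$, and in distinct cells of $\H$, hence of $\H'$. The lines of $\H'$ are homotopic in $X$ to those of $\H$. So $G$ has the required properties.
\end{proof}

\begin{example}\label{ex:covered}
Let $d$ be odd and let $f=z_2-\prod_{j=1}^d(1+e^{-i\epsilon_j}z_1)$, where the real numbers $\epsilon_j$ are small and distinct. Then $f$ is nondegenerate, its shell is simple, and $2\area(\N)=d$. Along the ray $\arg z_1=\theta_1$, the argument of the product changes by $\Delta=\sum_j(\theta_1-\epsilon_j)$, where each term is reduced to $(-\pi,\pi)$. A point outside $\Cb$ must satisfy $\max(0,\Delta)<\theta_2<2\pi+\min(0,\Delta)$. This defines three cells: one near $\theta_1=0$, and two near $\theta_1=\pi$, on which $\Delta$ is close to $\pm\pi$. Hence at least $d-3$ of the $d$ faces are covered.
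\end{example}

\section{Intermezzo: Loops in the coamoeba lift to the curve}

\begin{proposition}\label{pro:onto}
If $f$ is nondegenerate and $\H$ is simple, then $\Arg_*\colon\pi_1(\widehat V)\to\pi_1(X)$ is surjective.
\end{proposition}

\begin{proof}
Let $X'\to X$ be the connected covering which corresponds to the image of $\Arg_*$, and let $\sigma\colon\widehat V\to X'$ be a lift of $\Arg$. Call a pair $(p,q)$ \emph{bad} if $\Arg p=\Arg q$ but $\sigma(p)\ne\sigma(q)$. The bad pairs form an open and closed subset of the pairs with equal arguments. It suffices to show that there are none. For then $\sigma$ descends to a continuous section of the covering over $\Cb$, which is a deformation retract of $X$.

Let $U$ be the set of $x\in\RR^2$ for which there is a bad pair of the form $(p,e^xp)$ in $V\times V$. Clearly $0\notin U$. For $x\neq0$ the irreducible curves $V$ and $e^{-x}V$ are distinct, because $\N$ is two-dimensional. Their intersection points are isolated, and so persist when $x$ is perturbed. Hence $U$ is open.

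To see that $U$ is closed, let $(p_n,e^{x_n}p_n)$ be bad pairs with $x_n\to x$. We may assume that they converge to a bad pair $(p,q)$ in $\widehat V\times\widehat V$. If $p$ were on the boundary then, by \eqref{eq:end}, $q$ would be on a boundary circle belonging to the same side of $\N$. As $\H$ is simple, $\Arg$ is injective on the union of these circles. This would give $p=q$, which is impossible. So $p\in V$ and $x\in U$. We conclude that $U$ is empty.

Finally, let $(p,q)$ be a bad pair with $p$ on the boundary circle over a line $L$. Every neighborhood of $q$ contains an arc in $V$ whose image passes from one side of $L$ to the other. If $q\in V$, this follows from the open mapping theorem for the monomial $z^{e_k}$ defining $L$. Otherwise it holds because the line of $q$ is transverse to $L$. By \eqref{eq:end}, the image of a short such arc meets the images of the arcs $|t|=r$ near $p$, for all small $r$. Thus $(p,q)$ is a limit of pairs in $V\times V$ with equal arguments. These are eventually bad, contradicting $U=\emptyset$.
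\end{proof}

\section{A flat connection constructed from the curve}\label{sec:connection}

In this section $f$ is nondegenerate, $\H$ is simple, and $\Theta\neq\emptyset$. Applying the linear forms $s$ and $y$ to $\log z$, we obtain multivalued holomorphic coordinates
\[
c=\xi+is,\qquad w=\eta+iy
\]
on $(\CC^\times)^2$. The zeros of $dc$ on $V$, which we call \emph{ramification points}, form a fiber of the logarithmic Gauss map $V\to\mathbb P^1$. This map is algebraic and nonconstant. After excluding finitely many more directions, we may assume that the zeros are simple.

\subsection{Rectangles and sheets}
Through each point of $\Theta$ draw a short closed horizontal \emph{slit} disjoint from $\Cb$. Let $Y\subset X$ be the complement of the slits; the inclusion is a homotopy equivalence. We choose the slits so that, in $\RR^2$, the $s$-coordinates of their endpoints differ from each other and from those of the vertices of $\H$ and the ramification points.

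The vertical flow on $\T^2$ is irrational, so the slits cut its orbits into segments of bounded length. From each endpoint of a slit, draw vertical segments upwards and downwards until they reach a slit. These segments divide $Y$ into finitely many rectangles. From now on, a \emph{rectangle} $Q$ is the closure of a lift of one of them to the universal cover $\widetilde Y$. Rectangles meet in triples: a vertical side of $Q$ is interrupted by the endpoint of a slit, and its two halves are entire sides of rectangles $Q'$ and $Q''$. We call this a \emph{junction}.

For large $R$, the surface $V_R=V\cap\{|\xi|\le R\}$ is $\widehat V$ with a collar removed, and contains the ramification points in its interior. By \eqref{eq:end}, the arguments of the boundary curves on $\xi=R$ and $\xi=-R$ converge in the $C^1$ topology to the forward and backward lines, respectively, as $R\to\infty$. We call them forward and backward curves. Fix $R$ so large that, from $R$ onwards, they have the same pattern of crossings in each rectangle as the lines do.

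Put $\Pi=\pi_1(V_R)$, let $\widetilde V$ be the universal cover of $V_R$, and let $K$ be the kernel of $\Pi\to\pi_1(Y)$. By Proposition~\ref{pro:onto} we have $\Pi/K=\pi_1(Y)$ and $\widetilde V/K=V_R\times_Y\widetilde Y$. The functions $c$ and $w$ are single-valued on $\widetilde V/K$, and they embed the part lying over a rectangle $Q$ in $\CC^2$. As $\Cb$ stays away from the slits, $c$ makes this part a finite branched covering of
\[
D_Q=[-R,R]+i\,s(Q).
\]
A \emph{sheet} over a point of $D_Q$ is a point in the fiber of this covering, that is, a $K$-orbit in $\widetilde V$. Let $D_Q^\circ$ be $D_Q$ with open discs of a common small radius removed around the branch points.

\subsection{A skew field}
Since $V$ is a holomorphic curve, the form $\Im(w\,dc)=y\,d\xi+\eta\,ds$ has a primitive $\phi$ on $\widetilde V$. The form $d(\phi-y\xi)=\eta\,ds-\xi\,dy$ descends to $V_R$. Let $\omega\colon\Pi\to\RR$ be its period homomorphism. If $g\in\Pi$ translates $y$ by $y_g$, then
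\begin{equation}\label{eq:period}
\phi(gp)=\phi(p)+\omega(g)+y_g\,\xi(p),
\end{equation}
and $y_g=0$ for $g\in K$.

The free group $\Pi$ admits a bi-invariant total order. We order $\Pi$ first by $\omega$, and break ties by such an order. By the theorem of Malcev and Neumann \cite[\S14]{Lam01}, the formal series $\sum_{g\in K}r_gg$ with real coefficients and well-ordered support form a skew field $\FF$. Taking the least element of the support defines a homomorphism $v\colon\FF^\times\to K$. The group $\Pi$ acts on $\FF$ by conjugation, compatibly with $v$. Note that a series with finitely many terms below each bound on $\omega$ belongs to $\FF$.

Since $V_R$ has boundary, the complement of the ramification points carries a flat real line bundle $\L$, with structure group $\pm1$, whose holonomy around each of these points is $-1$. Let $\E_Q$ be the local system of left $\FF$-vector spaces on $D_Q^\circ$ with fiber
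\[
\FF\otimes_{\RR K}\bigoplus\nolimits_p\L_p,
\]
where $p$ runs over the points of $\widetilde V$ lying over $Q$ and over the given point of $D^\circ_Q$. The fiber is a direct sum of $\FF$-lines, one for each sheet. The group $\Pi$ acts semilinearly on the family $(\E_Q)$, and $K$ acts by scalar multiplication.

\subsection{Forms on the surface of pairs}
Let $\Pb$ be the space of pairs $(p,q)\in\widetilde V\times\widetilde V$ which lie over a common rectangle $Q$ and satisfy $c(p)=c(q)\in D_Q^\circ$, modulo the diagonal action of $\Pi$. It is an oriented surface with corners, with local coordinate $c$. Remembering only the sheets of $p$ and $q$ exhibits $\Pb$ as a covering of a compact surface $\Pb_0$. By \eqref{eq:period}, the \emph{energy}
\[
\varepsilon(p,q)=\phi(q)-\phi(p)
\]
is a function on $\Pb$. Its differential
\begin{equation}\label{eq:denergy}
d\varepsilon=\big(y(q)-y(p)\big)\,d\xi+\big(\eta(q)-\eta(p)\big)\,ds
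\end{equation}
descends to $\Pb_0$. A pair is \emph{diagonal} if $q=gp$ with $g\in K$. The diagonal pairs form a union of components, and on them $\varepsilon=\omega(g)$. Elsewhere $w(p)\ne w(q)$, so $d\varepsilon\neq0$.

The boundary of $\Pb$ consists of the pairs over the small circles, the pairs with $\xi=\pm R$, and the \emph{split} pairs, whose points lie over different halves of a junction. An \emph{exit} pair is a pair with $\xi=\pm R$ which is not split, and which either is diagonal or satisfies $\pm(y(q)-y(p))>0$, with the same sign. Let $\P$ be the union of the interior of $\Pb$ and the exit pairs. It is a surface with boundary.

Let $\Omega$ be the space of smooth differential forms on $\P$, with values in $\operatorname{Hom}(\L_p,\L_q)$, whose support meets $\{\varepsilon\le\lambda\}$ in a compact subset of $\P$ for every $\lambda$. We extend them by zero to $\Pb$. A form \emph{has energy at least} $\lambda$ if $\varepsilon\ge\lambda$ on its support. Using the common coordinate $c$, define
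\[
(\beta\alpha)(p,r)=\sum\nolimits_q\beta(q,r)\wedge\alpha(p,q).
\]
Energy is additive and is bounded below on each support, so the sum is locally finite. It is smooth across a junction, since the terms with $q$ over the other half vanish nearby. If $(p,q)$ and $(q,r)$ belong to $\P$, then so does $(p,r)$. Hence $\Omega$ is a differential graded algebra, and lower bounds on energy add under multiplication.

A pair $(p,q)$, together with a map $\L_p\to\L_q$, defines an $\FF$-linear map from the line of the sheet $Kp$ to that of $Kq$. In this way we regard forms on $\Pb$ as $\Pi$-invariant families of forms with values in $\operatorname{End}(\E_Q)$. The product above is then composition.

\begin{lemma}\label{lem:nomax}
If the discs are small enough, then every non-diagonal local maximum of $\varepsilon$ on $\Pb$ is a limit of exit pairs.
\end{lemma}

\begin{proof}
By \eqref{eq:denergy} there are none in the interior. At a local maximum with $\xi=\pm R$ we have $\pm(y(q)-y(p))\ge0$. Such a pair is a limit of exit pairs, since the boundary curves cross transversally. At a split pair with $|\xi|<R$ we have $y(p)\ne y(q)$, and $\varepsilon$ can be increased by changing $\xi$.

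Near the circle around a branch point $c_0$, put $t^2=c-c_0$. Up to a constant, $\varepsilon$ is the imaginary part of a holomorphic function $bt^n+O(t^{n+1})$ with $b\ne0$ and $n\geq 1$, and only finitely many such functions occur. On a small circle, the local maxima of $\varepsilon$ are close to the maxima of $\Im(bt^n)$. There $\varepsilon$ increases with $|t|$.
\end{proof}

\subsection{The connection}
We first cancel the monodromy of $\E_Q$ around the branch points, by the three unipotent matrices of \cite{GMN13}. Near a ramification point write $c=c_0+t^2$ and $w=w_0+at+O(t^2)$. Here $a\neq0$ because $V$ is smooth. Then
\[
\varepsilon(t,-t)=-\tfrac43\Im(at^3)+O(|t|^5),
\]
whose leading term is maximal on three equally spaced rays. On the pairs $(t,-t)$ close to the small circle, let $\alpha_0$ be a sum of three bump forms in the variable $\arg t$, one around each ray. Cut it off at a slightly larger radius, and let it vanish on all other pairs.

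When $c$ goes once around the circle, the points $t$ and $-t$ alternately meet the three rays. Trivialize $\L$ along the two half circles which they describe. For either sign $\mu=\pm1$, the integrals of the bump forms can be chosen so that $\alpha_0$ contributes the matrix
\[
\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}
\begin{pmatrix}1&-\mu\\ 0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}
=\begin{pmatrix}0&-\mu\\ \mu&0\end{pmatrix}
\]
to the parallel transport on these two sheets. Because of the twist by $\L$, the monodromy of $\E_Q$ on them is the inverse of this matrix for one value of $\mu$. We make that choice at every ramification point of $V_R$. Then $d+\alpha_0$ has trivial holonomy around all the small circles.

The form $\alpha_0$ has compact support in $\Pb$, and has energy at least $\delta$ for some $\delta>0$. It does not belong to $\Omega$, but multiplication by it preserves $\Omega$. Its curvature $d\alpha_0+\alpha_0\alpha_0$ vanishes near the circles, and so lies in $\Omega^2$. We remove the curvature by induction on energy, in the manner of the scattering construction of \cite{KS06}; see \cite{CLM22} for its relation to Maurer--Cartan equations.

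\begin{lemma}\label{lem:push}
There is $\kappa\in(0,\delta/2]$ with the following property. Every $\Phi\in\Omega^2$ of energy at least $\lambda$ can be written as $d\beta+\Phi'$, where $\beta\in\Omega^1$ has energy at least $\lambda-\delta/4$ and $\Phi'\in\Omega^2$ has energy at least $\lambda+\kappa$.
\end{lemma}

\begin{proof}
Consider a compactly supported $2$-form on a connected oriented surface, with values in a flat line bundle. Modulo differentials of compactly supported $1$-forms, it can be moved into any nonempty open set, and it is zero if the surface has boundary.

A diagonal component of $\Pb$ covers the complement of finitely many discs in $V_R$, so it contains exit pairs. The energy is constant on it. Hence $\Phi$ has a compactly supported primitive on each such component.

Each non-diagonal point of $\Pb_0$ has a small coordinate neighborhood $U$, on whose lifts $\varepsilon$ varies by less than $\delta/4$. Suppose that $U$ contains no exit pair. By Lemma~\ref{lem:nomax} there are then a smaller neighborhood $U'$ and a nonempty open set $U''\subset U$ such that, in each lift of $U$,
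\[
\inf\nolimits_{U''}\varepsilon-\sup\nolimits_{U'}\varepsilon>0.
\]
This difference does not depend on the lift. If $U$ contains an exit pair, put $U'=U$. Finitely many sets $U'$ cover the non-diagonal part of $\Pb_0$. Let $\kappa$ be the minimum of $\delta/2$ and the corresponding differences.

By a partition of unity, write the non-diagonal part of $\Phi$ as a sum of forms, each with compact support in the intersection of $\P$ with a lift of some $U'$. Within the corresponding lift of $U$, each summand either has a compactly supported primitive or can be moved into $U''$. This gives $\beta$ and $\Phi'$ with the stated energies. Only finitely many summands contribute below a given energy, so both forms lie in $\Omega$.
\end{proof}

\begin{proposition}\label{pro:flat}
There is $\alpha\in\alpha_0+\Omega^1$, of energy at least $3\delta/4$, such that $d\alpha+\alpha\alpha=0$.
\end{proposition}

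\begin{proof}
Suppose that $\alpha_n\in\alpha_0+\Omega^1$ has energy at least $3\delta/4$, and that its curvature $\Phi_n$ has energy at least $\lambda_n=\delta+n\kappa$. Write $\Phi_n=d\beta_n+\Phi_n'$ as in Lemma~\ref{lem:push}, and put $\alpha_{n+1}=\alpha_n-\beta_n$. This form has energy at least $3\delta/4$, and
\[
\Phi_{n+1}=\Phi_n'-\alpha_n\beta_n-\beta_n\alpha_n+\beta_n\beta_n .
\]
Each of the three products has energy at least $\lambda_n+\delta/2$. So $\Phi_{n+1}$ has energy at least $\lambda_{n+1}$. Since $\lambda_n\to\infty$, the sequence $\alpha_n$ stabilizes below each energy, and we let $\alpha$ be its limit.
\end{proof}

Parallel transport for $d+\alpha$ along a path in $D_Q^\circ$ is given by the usual series of iterated integrals. Let us check that it is defined over $\FF$. Lift each of the finitely many sheets to $\widetilde V$ along the path; this gives a frame of $\E_Q$. A term of the $n$th integral makes $n$ jumps, each of which raises $\phi$ by at least $3\delta/4$. The total change of $\phi$ between the jumps is bounded by the integral along the path of the maximum of $|d\phi|$ over the sheets. So the elements $g\in K$ which occur in the $n$th integral satisfy $\omega(g)\ge3n\delta/4-C$, with $C$ independent of $n$. Likewise, a bound on $\omega(g)$ bounds the energy of every jump. Each matrix entry therefore has finitely many terms below each bound on $\omega$, and each coefficient is a finite sum of integrals.

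The same estimates hold uniformly over a homotopy of paths. Thus the standard proof that flat connections have homotopy invariant transport applies coefficientwise. On the small circles $\alpha=\alpha_0$, so the holonomy around them is trivial. Hence $d+\alpha$ has trivial holonomy on $D_Q^\circ$. We denote its space of flat sections by $E_Q$.

\section{Dimer models and curves}\label{sec:curve}

We keep the assumptions of \S\ref{sec:connection} until the proof of Theorem~\ref{thm:main}.

\subsection{Two flags}
Let $Q$ have $d$ sheets, and let $s\in s(Q)$ be a value at which no crossing occurs in $Q$. Number the sheets over $R+is$, and those over $-R+is$, by increasing $y$. They correspond to the forward and the backward curves in $Q$. Let $A^j\subset E_Q$ consist of the sections whose value at $R+is$ lies in the span of the sheets $j,\dots,d$. Let $B_k\subset E_Q$ consist of those whose value at $-R+is$ lies in the span of the sheets $1,\dots,k$.

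For a one-dimensional left $\FF$-space $\ell$, the set of \emph{leading terms}
\[
[\ell]=(\ell\setminus0)/\ker v
\]
is a $K$-torsor. Linear isomorphisms induce maps of torsors, and multiplication by $-1$ induces the identity. If $\ell$ is the line of a sheet $Kp$, then canonically $[\ell]=Kp$.

\begin{lemma}\label{lem:flags}
\begin{enumerate}[$a)$]
\item Between crossings the flags $A$ and $B$ are constant. The identifications of $[A^j/A^{j+1}]$ and $[B_k/B_{k-1}]$ with the corresponding $K$-orbits in $\partial\widetilde V$ depend continuously on $s$.
\item When the forward curves $j$ and $j+1$ cross, only $A^{j+1}$ changes. Its images $\ell_-$ and $\ell_+$ in the plane $W=A^j/A^{j+2}$, before and after the crossing, are distinct. The identifications in $a)$ continue along the rising curve by the isomorphism $W/\ell_-\leftarrow\ell_+$, and along the falling curve by $\ell_-\to W/\ell_+$. The analogous statement holds for $B$.
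\item At a junction we have $E_Q=E_{Q'}\oplus E_{Q''}$. Each subspace of either flag of $Q$ is a direct sum of subspaces of the corresponding flags of $Q'$ and $Q''$, compatibly with the identifications in $a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\xi=\pm R$ the form $\alpha$ is supported on exit pairs. So transport along these sides is triangular and preserves the flags, up to and including the next crossing. Its diagonal entries are of the form $1+\sum r_gg$ with $\omega(g)>0$, and hence lie in $\ker v$. This gives $a)$. Evaluating sections at the crossing identifies $W$ with the sum of the lines of the two sheets. Here $\ell_-$ is the line of the falling curve and $\ell_+$ that of the rising curve, which gives $b)$. Finally, $\alpha$ vanishes on split pairs, so transport along a junction is the direct sum of the transports for $Q'$ and $Q''$. This gives $c)$.
\end{proof}

\subsection{The surface of the flags}
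We now build a surface from the relative position of the flags. This follows the construction of rulings from sheaves in \cite{STZ17}.

Two complete flags admit a common adapted basis. Hence there are a unique permutation $\tau$, and canonical isomorphisms
\begin{equation}\label{eq:match}
A^j/A^{j+1}\cong B_{\tau(j)}/B_{\tau(j)-1},
\end{equation}
induced by the vectors of any such basis. Join the forward curve $j$ to the backward curve $\tau(j)$ by an abstract segment, mapped onto the vertical segment between them in $Q$. As $s$ varies, these segments sweep out \emph{strips}. We orient each strip so that its boundary runs to the right along the forward curve and to the left along the backward curve. By \eqref{eq:match} and Lemma~\ref{lem:flags}$\,a)$, the principal $K$-bundle $\partial\widetilde V\to\partial\widetilde V/K$ extends over the strips. By part $c)$, the strips and the bundle continue across junctions.

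Consider a forward crossing, with notation as in part $b)$. The flag $B$ induces a filtration of $W$. Let $k<k'$ be the indices at which it jumps, and let $\ell_0$ be its intermediate line. Then $\ell_0\cong B_k/B_{k-1}$ and $W/\ell_0\cong B_{k'}/B_{k'-1}$. Let $\ell$ be $\ell_-$ or $\ell_+$, according to the side of the crossing. If $\ell=\ell_0$, then $\tau(j)=k'$ and $\tau(j+1)=k$, and the maps \eqref{eq:match} are identities. If $\ell\ne\ell_0$, then $\tau(j)=k$ and $\tau(j+1)=k'$, and the maps are $W/\ell\leftarrow\ell_0$ and $\ell\to W/\ell_0$. The other strips are unaffected. There are two cases.

\smallskip
\underline{Case 1:} $\ell_0$ equals $\ell_-$ or $\ell_+$. Then each of the two forward curves keeps its partner, and the maps \eqref{eq:match} on the two sides agree under the isomorphisms in $b)$. We let the strips follow the curves, and the bundle continues with them.

\smallskip
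\underline{Case 2:} $\ell_0$, $\ell_-$, and $\ell_+$ are distinct. Then $\tau$ is unchanged, and
\begin{equation}\label{eq:ascent}
\tau(j)<\tau(j+1).
\end{equation}
We let the two strips continue with their forward edges in positions $j$ and $j+1$. They carry the torsors $[\ell_0]$ and $[W/\ell_0]$. At the crossing we join these edges by a \emph{band}, respecting the orientations, and we map the band to the crossing point. The boundary of the resulting surface again follows the two curves, each of which runs along one side of the band. The two sides identify the torsors by the maps
\[
\ell_0\to W/\ell_-\leftarrow\ell_+\to W/\ell_0
\qquad\text{and}\qquad
\ell_0\to W/\ell_+\leftarrow\ell_-\to W/\ell_0 .
\]
Choose nonzero vectors on the three lines with $u_0+u_-+u_+=0$. The first map sends $u_0$ to the class of $-u_+$, and the second sends it to the class of $-u_-\equiv u_+$. They agree on leading terms, so the bundle extends over the band.

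\smallskip
Backward crossings are treated in the same way. For them, \eqref{eq:ascent} is replaced by $\tau^{-1}(j)<\tau^{-1}(j+1)$.

The construction is $\Pi$-equivariant. Dividing by $\Pi/K=\pi_1(Y)$, we obtain a compact oriented surface $\Sigma$ with $\partial\Sigma=\partial V_R$, and a map $\pi\colon\Sigma\to Y$. The total space $\Sigma'$ of the $K$-bundle is a principal $\Pi$-bundle over $\Sigma$. Its boundary is $\partial\widetilde V$, and it comes with an equivariant map $\Sigma'\to\widetilde Y$ which covers $\pi$.

\begin{proposition}\label{pro:surface}
There is a homeomorphism $\psi\colon\Sigma\to V_R$ with $\Arg\circ\,\psi\simeq\pi$ in $Y$. Moreover, $\Sigma$ can be identified with $\Sigma_{G_s}$ so that $\pi\simeq\pi_{G_s}$ in $Y$.
\end{proposition}

\begin{proof}
Since $\widetilde V$ is contractible, the identity on $\partial\widetilde V$ extends to an equivariant map $\Sigma'\to\widetilde V$. It descends to a map $\psi\colon\Sigma\to V_R$ which is the identity on the boundary. Since $\widetilde Y$ is contractible, any two equivariant maps $\Sigma'\to\widetilde Y$ are equivariantly homotopic. Hence $\Arg\circ\,\psi\simeq\pi$.

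Each component of $\Sigma$ has nonempty boundary, and this boundary is null-homologous in $V_R$. The only relation among the boundary circles in $H_1(V_R)$ involves all of them. So $\Sigma$ is connected, and $\psi$ has degree $\pm1$. It follows that $\psi_*\colon\pi_1(\Sigma)\to\Pi$ is surjective.

The strips close up to annuli, so $\chi(\Sigma)=-b$, where $b$ is the number of bands. Thus $\pi_1(\Sigma)$ is free of rank $b+1$, while $\Pi$ is free of rank $2\area(\N)+1$. Surjectivity gives $b\ge2\area(\N)$. But by Lemma~\ref{lem:count} there are only $2\area(\N)$ crossings. Hence every crossing falls under Case~2. Also, $\psi_*$ is an isomorphism, being a surjection between free groups of the same finite rank. By Nielsen's theorem \cite[Theorem 13.1]{Hem76}, a homotopy equivalence of compact surfaces of negative Euler characteristic which takes boundary to boundary is homotopic to a homeomorphism. This proves the first claim.

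Now lift the strips to $\RR^2$, and number the curves as in \S\ref{sec:dimer}. The matchings combine to a permutation $\tau$ of $\ZZ$. It is independent of $s$, as Case~1 does not occur. The index vanishes on the slits, so the forward and the backward curves between two consecutive slits on a vertical line carry the same set of numbers. Thus $\tau$ preserves a partition of $\ZZ$ into finite intervals. By Lemma~\ref{lem:count} and \eqref{eq:ascent}, either $\tau$ or $\tau^{-1}$ is increasing. Therefore $\tau$ is the identity.

So $\Sigma$ has one strip for each wire of $G_s$, and one band for each bridge. The midlines of the strips, joined by arcs through the bands, form a copy of $G_s$ of which $\Sigma$ is a regular neighborhood. The boundary curves run along the paths $Z_L$. That is, $\Sigma=\Sigma_{G_s}$. Finally, move the boundary curves back to the lines of $\H$ by letting $R$ increase. This deforms $\pi$, within the rectangles, to a map which sends the segments of the $j$th strip onto the segments $I_j(s)$. It sends each midline to its wire, and each arc to a path in $I_j\cup I_{j+1}$ with the same endpoints as its bridge. Hence $\pi\simeq\pi_{G_s}$.
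\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\H$ is simple and $\Theta\ne\emptyset$, take $G=G_s$ and apply Proposition~\ref{pro:surface}, identifying $V_R$ with $\widehat V$ by stretching a collar. Composing with the retraction $X\to\Cb$ places the homotopy in $\Cb$.

Suppose that $\H$ is not simple and $\Theta\neq\emptyset$. Let $G$ be the model of a nearby polynomial $f'$ with simple shell, as in the proof of Theorem~\ref{thm:retract}. We can include $\Theta$ in the set $\Theta'$ chosen for $f'$. Along a short path from $f$ to $f'$ the polynomials are nondegenerate and, by Lemma~\ref{lem:convex}, their closed coamoebas avoid $\Theta$. This gives a homeomorphism $\widehat V\cong\widehat V'$ under which the argument maps are homotopic in $X$. So the result for $f'$ implies the result for $f$.

Suppose finally that $\Theta=\emptyset$, so that $X=\Cb=\T^2$, and let $G$ be as in Theorem~\ref{thm:retract}. The closed coamoeba of a polynomial with positive coefficients omits the origin. Near such a polynomial we find a nondegenerate $f'$ with Newton polygon $\N$, simple shell, and $\Theta'\neq\emptyset$. Let $G'$ be its model. A path of nondegenerate polynomials from $f$ to $f'$, and the first case, give homeomorphisms $\widehat V\cong\widehat V'\cong\Sigma_{G'}$ which commute up to homotopy with the maps to $\T^2$. By \cite[Theorem 2.5]{GK13}, two consistent models with the same polygon are related by isotopies, spider moves, and contractions or insertions of bivalent vertices. Each move takes place in a disc, and replaces the part of the conjugate surface over that disc by a homeomorphic part attached in the same way \cite[\S4.1]{GK13}. Hence $\Sigma_{G'}\cong\Sigma_G$, again compatibly with the maps to $\T^2$ up to homotopy.
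\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discs}]
By Theorem~\ref{thm:retract}, the union of $G$ and its covered faces is a deformation retract of $X$. By Theorem~\ref{thm:main}, the restriction of $\psi$ to $G$ is a homotopy equivalence $G\to\widehat V$, whose composition with $\Arg$ is homotopic to the inclusion $G\subset X$. Attaching the discs gives the first claim. If $a)$ holds, then no face is covered, and $b)$ and $c)$ follow. Conversely, each of $b)$ and $c)$ implies $a)$, because $\chi(X)=-\nu(f)$ and $\chi(G)=\chi(V)=-2\area(\N)$.
\end{proof}

\begin{remark}
The surface $\Sigma_G$ also embeds in $T^*\T^2\cong(\CC^\times)^2$, as the conjugate Lagrangian of \cite{STWZ19}. Theorem~\ref{thm:main} compares it with $V$ only up to homotopy. We do not know whether the two are isotopic in the complement of $\Arg^{-1}(\Theta)$.
\end{remark}

\end{document}
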